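# Dissecting a rectangle into an odd number of congruent pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a rectangle is dissected into an odd number of congruent convex pieces, then the pieces are rectangles. This settles a conjecture of Rao, Ren and Wang. It also answers a question of Yuan, Zamfirescu and Zamfirescu that goes back to Danzer: for an odd prime $p$, the only way to cut a square into $p$ congruent convex pieces is into parallel strips. The theorem also covers non-convex polygons with at most five sides, and it fails for hexagons. More generally, Monsky's theorem on the areas in a dissection into triangles holds for dissections into similar copies of any non-rectangular convex polygon. The proofs are self-contained and use no computer.

## 1. Introduction

A *dissection* of a region is a finite family of pieces, or *tiles*, with disjoint interiors and union equal to the region. It need not be edge-to-edge. Congruences and similarities may reverse orientation.

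In the 1980s Danzer conjectured that if a square is dissected into five congruent polygons, then they are rectangles. Yuan, Zamfirescu and Zamfirescu [YZZ] proved this for convex tiles. They asked whether, for every odd prime $p$, parallel strips give the only dissection of a square into $p$ congruent convex tiles. Rao, Ren and Wang [RRW, Conjecture 1] conjectured that congruent convex tiles must be rectangles whenever their number $N$ is odd. They also asked whether the square can be replaced by any rectangle [RRW, Question 2].

To our knowledge, the best previous results are the following.

* **Small $N$.** Maltby [Ma] settled $N=3$ for rectangles, and [YZZ] settled $N=5$ for squares. By computer, Maldonado and Roldán-Pensado [MR] settled $N=7,9$ for squares and $N=5,7$ for rectangles.
* **Special tiles.** Triangles are excluded by Monsky's theorem [Mo]. Rao, Ren and Wang excluded convex polygons with at least six sides and, for the square, right-angled trapezoids. They also announced a computer-assisted exclusion of convex pentagons.

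General quadrilaterals remained open, and with them every odd $N\ge 11$. We prove the whole conjecture, for all rectangles.

**Theorem 1.** *Let a rectangle be dissected into an odd number of congruent polygons. If the polygons are convex, or if they have at most five sides, then they are rectangles.*

This covers arbitrary convex bodies as tiles. Each such tile is the intersection of the rectangle with finitely many half-planes separating it from the other tiles, so it is a polygon.

Call a dissection of a square a *grid* if it is formed by equally spaced horizontal lines and equally spaced vertical lines.

**Corollary 2.** *Every dissection of a square into $N$ congruent convex pieces is a grid if and only if $N$ is odd and is either squarefree or the square of a prime. In particular, for an odd prime $N$, the only such dissections are those into $N$ horizontal or $N$ vertical strips.*

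The number five in Theorem 1 is best possible. As Klarner [Kl] observed, fifteen L-trominoes, which are hexagons, tile a $5\times 9$ rectangle:

```
a a b b c c d d e
a f f b g c d e e
h h f g g i i j j
h k l l m i n j o
k k l m m n n o o
```

These tiles differ only by translations and reflections in the coordinate axes, so they stay congruent when the rectangle is stretched to a square. We do not settle Danzer's five-piece conjecture for non-convex tiles with six or more sides.

Theorem 1 is a special case of a theorem about tiles of different sizes. Monsky [Mo] proved that if a unit square is dissected into triangles of areas $A_1,\dots,A_N$, then $\frac12\in\mathbb Z[A_1,\dots,A_N]$. Krachun [Kr] recently extended the equal-area case to all balanced polygons, proving a conjecture of Stein. In these results the tiles are triangles. We obtain Monsky's conclusion for other tiles.

**Theorem 3.** *Let $T$ be a polygon, other than a rectangle, which is convex or has at most five sides. If a rectangle of area $1$ is dissected into polygons similar to $T$, with areas $A_1,\dots,A_N$, then*
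$$\tfrac12\in\mathbb Z[A_1,\dots,A_N].$$

Theorem 1 follows by scaling, since $\frac12\notin\mathbb Z[1/N]$ for odd $N$.

**Method.** We redraw the dissection, keeping the length of every edge but replacing its direction $u$ by $\chi(u)$, where $\chi$ is a character of $2$-power order. A computation in characteristic $2$ shows that, when $N$ is odd, the redrawn boundary of each tile still closes up. It then follows that it encloses the original area, up to sign. These two facts hold for every polygonal tile (Proposition 5). We show that among polygons with at most five sides only rectangles satisfy them.

Signed edge-length invariants go back to Hadwiger and Glur [HG]. Laczkovich [L2] used such an invariant, with a $\pm1$-valued character, for tilings by triangles; see also Beeson and Zhang [BZ]. The redrawing is in the spirit of Laczkovich's conjugate tilings [L1] and the boundary invariants of Conway and Lagarias [CL]. The idea of extracting parity from an equality of absolute values appears in [RRW], for cycles of hypotenuses.

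## 2. Characters of directions

We identify the plane with $\mathbb C$. A *polygon* is a compact region bounded by a simple closed polygonal curve with no two consecutive sides collinear. Its sides are oriented and listed counterclockwise. The *direction* of a vector $v\ne0$ is $v/|v|$.

Let $O$ be the group of roots of unity of odd order. Since $-1\notin O$, a sum of two elements of $O$ is never zero.

Let $G$ be a finitely generated subgroup of the unit circle containing $i$. Call a homomorphism $\chi:G\to\mathbb C^\times$ *admissible* if $\chi(-1)=-1$ and all its values are roots of unity of $2$-power order. Such a character is trivial on $G\cap O$. It satisfies $\chi(i)=\pm i$ and $\chi(\bar u)=\overline{\chi(u)}$.

**Lemma 4.** *Let $g_1,\dots,g_k\in G$ and $c_1,\dots,c_k\in\mathbb C$. If $\sum_j c_j\chi(g_j)=0$ for every admissible $\chi$, then for every unit complex number $u$,*
$$\sum_{j:\ g_j\in uO}c_j=\sum_{j:\ g_j\in -uO}c_j .$$
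*In particular, admissible characters exist.*

*Proof.* The group $G/(G\cap O)$ is finitely generated and has no nontrivial element of odd order. It is therefore the product of some $\mathbb Z^d$ and a finite $2$-group. Reduce $\mathbb Z^d$ modulo a large power of $2$. This gives a homomorphism $\rho$ from $G$ to a finite abelian $2$-group $K$ such that two of the elements $\pm g_j$ have the same image exactly when they lie in the same coset of $O$.

For $g\in K$ put
$$f(g)=\sum_{j:\ \rho(g_j)=g}c_j-\sum_{j:\ \rho(-g_j)=g}c_j .$$
If $\psi$ is a character of $K$ and $\chi=\psi\circ\rho$, then
$$\sum_{g\in K}f(g)\psi(g)=(1-\chi(-1))\sum_jc_j\chi(g_j)=0,$$
because either $\chi(-1)=1$ or $\chi$ is admissible. Fourier inversion gives $f=0$, which is the assertion.

If there were no admissible character, the case $k=1$, $g_1=c_1=u=1$ would give $1=0$. ∎

Let $\chi$ be admissible. For $v=\ell u$ with $\ell>0$ and $u\in G$, put
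$$v^\chi=\ell\,\chi(u).$$
This operation is additive on vectors with the same direction, and $(-v)^\chi=-v^\chi$.

Let $D$ be a polygon whose side vectors $v_1,\dots,v_n$ have directions in $G$. Let $D^\chi$ be the polygonal path with successive steps $v_1^\chi,\dots,v_n^\chi$. Its total displacement is
$$h_\chi(D)=v_1^\chi+\dots+v_n^\chi .$$
If $h_\chi(D)=0$, the path is closed, although it may cross itself or be degenerate. In that case, if $z_0,\dots,z_n=z_0$ are its vertices, its signed area is
$$\sigma_\chi(D)=\frac12\sum_{j=1}^{n}\operatorname{Im}(\bar z_{j-1}z_j)=\frac12\sum_{j<k}\operatorname{Im}\big(\overline{v_j^\chi}\,v_k^\chi\big).$$
This number does not depend on the starting vertex, and it is unchanged when the path is translated or rotated.

## 3. Two identities for the tile

Let a rectangle $\Omega$ of area $1$ be dissected into mutually similar polygons $T_1,\dots,T_N$, of areas $A_1,\dots,A_N$. In this section they may be non-convex and may have any number of sides. Let $G$ be generated by $i$ and the directions of all their sides. Let $T$ be $T_1$ dilated by a positive factor to have area $1$.

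**Proposition 5.** *Suppose that $\frac12\notin\mathbb Z[A_1,\dots,A_N]$. Then for every admissible $\chi$,*
$$h_\chi(T)=0 \tag{1}$$
*and*
$$\sigma_\chi(T)=\operatorname{Im}\chi(i)\cdot\operatorname{area}(T). \tag{2}$$

*Proof.* Call a point a *node* if it is a vertex of some tile. Cut every side of every tile at all nodes lying on it. The resulting segments are the edges of a plane graph $\Gamma$. Each edge either belongs to two tiles, with opposite orientations, or belongs to one tile and to $\partial\Omega$, with the same orientation. Hence any function $\omega$ on oriented edges that changes sign under reversal satisfies
$$\sum_{k=1}^N\ \sum_{e\subset\partial T_k}\omega(e)=\sum_{e\subset\partial\Omega}\omega(e). \tag{3}$$

Let $v_1,\dots,v_n$ be the side vectors of $T$, and put $\lambda_k=\sqrt{A_k}$. For each $k$ choose a similarity from $T$ to $T_k$. Let $I$ be the set of indices for which it preserves orientation, and $J$ the set of remaining indices. For some $w_k\in G$, the side vectors of $T_k$ are
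$$
\begin{aligned}
&\lambda_kw_kv_1,\ \dots,\ \lambda_kw_kv_n &&(k\in I),\\
&\lambda_kw_k\bar v_n,\ \dots,\ \lambda_kw_k\bar v_1 &&(k\in J).
\end{aligned}\tag{4}
$$

*Proof of (1).* Opposite sides of $\Omega$ cancel, so $h_\chi(\Omega)=0$. Apply (3) to $\omega(e)=e^\chi$, regarding an oriented edge as a vector. Writing $h=h_\chi(T)$, we obtain from (4)
$$Uh+V\bar h=0,\qquad\text{where}\quad U=\sum_{k\in I}\lambda_k\chi(w_k),\quad V=\sum_{k\in J}\lambda_k\chi(w_k).$$
Suppose that $h\neq0$. Then $U\bar U=V\bar V$.

Let $\zeta$ generate the image of $\chi$, and let $2^t$ be its order. The ring $B=\mathbb Z[\lambda_1,\dots,\lambda_N,\zeta]$ contains $U,\bar U,V,\bar V$. It is integral over $\mathbb Z[A_1,\dots,A_N]$, in which $2$ is not a unit. By the lying-over theorem, $B$ has a maximal ideal $\mathfrak m$ containing $2$.

In the field $B/\mathfrak m$ we have $(\zeta-1)^{2^t}=0$, so $\zeta=1$. Thus $U$ and $\bar U$ are both congruent to $\sum_{k\in I}\lambda_k$, and
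$$U\bar U\equiv\Big(\sum_{k\in I}\lambda_k\Big)^2\equiv\sum_{k\in I}A_k \pmod{\mathfrak m}.$$
Likewise $V\bar V\equiv\sum_{k\in J}A_k$. Therefore
$$1=\sum_{k=1}^NA_k\equiv U\bar U+V\bar V=2U\bar U\equiv0\pmod{\mathfrak m}.$$
This contradiction proves (1).

*Proof of (2).* By (1) and (4), $h_\chi(T_k)=0$ for every $k$. Every simple cycle of $\Gamma$, oriented counterclockwise, is the sum of the boundaries of the tiles inside it. So the vectors $e^\chi$ sum to zero around every cycle. Hence there is a function $F$ from the nodes to $\mathbb C$ such that
$$F(z')-F(z)=(z'-z)^\chi\qquad\text{for every edge }zz'.$$

Apply (3) to $\omega(zz')=\frac12\operatorname{Im}\big(\overline{F(z)}F(z')\big)$. Subdividing a straight step does not change signed area, so
$$\sum_k\sigma_\chi(T_k)=\sigma_\chi(\Omega).$$
By (4), $\sigma_\chi(T_k)=A_k\sigma_\chi(T)$ for every $k$. Here, for $k\in J$, conjugating the steps changes the sign of the area, and reversing their order changes it back. The left side is therefore $\sigma_\chi(T)$.

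Two consecutive side vectors of $\Omega$ are $\ell u$ and $\ell' iu$, with $\ell\ell'=1$. So the right side is $\operatorname{Im}\chi(i)$. Since $T$ has area $1$, this proves (2). ∎

By Lemma 4, identity (1) gives the following balance condition.

> **(B)** For every unit complex number $u$, the sides of $T$ with directions in $uO$ have the same total length as the sides with directions in $-uO$.

## 4. An equation in roots of unity

To exclude pentagons we need two algebraic lemmas.

**Lemma 6.** *Let $M$ and $M'$ be multisets of four elements of $O$, with the same sum $c$ and different products. Then $M$ consists of $c$ and the three cube roots of some number.*

*Proof.* All eight elements lie in a field $\mathbb Q(\xi)$, where $\xi\in O$ and each element is a power of $\xi$. This field has an automorphism $\xi\mapsto\xi^2$. Applying it once and twice shows that $M$ and $M'$ have the same sum of squares and the same sum of fourth powers.

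Let $e_j$ and $e_j'$ be the elementary symmetric functions of $M$ and $M'$. Then $e_1=e_1'=c$ and $e_2=e_2'$. Since the elements have modulus $1$,
$$e_2=e_4\bar e_2,\qquad e_3=e_4\bar c,$$
and likewise for $M'$. As $e_4\ne e_4'$, the first relation forces $e_2=0$.

By Newton's identities, the sum of fourth powers of $M$ is now
$$c^4+4ce_3-4e_4=c^4+4e_4(|c|^2-1).$$
Comparing with the same formula for $M'$ gives $|c|=1$. The monic polynomial with roots $M$ is therefore
$$X^4-cX^3-e_4\bar cX+e_4=(X-c)(X^3-e_4\bar c).\qquad∎$$

**Lemma 7.** *There are no $p,q,r,s\in O$ with $p\ne q$, $r\ne s$, $r\neq 1$ and $s\ne1$ such that, with $m=pq$,*
$$(r+m)(s+m)(ps-qr)=2m(s-r)(rs+m). \tag{5}$$

*Proof.* Suppose that there is such a solution. The right side of (5) is nonzero, so $ps\ne qr$.

Choose an odd $d$ such that $p,q,r,s$ are $d$-th roots of unity. Reduce (5) modulo a prime ideal above $2$ in $\mathbb Z[e^{2\pi i/d}]$. We obtain $r\equiv m$, or $s\equiv m$, or $ps\equiv qr$. The polynomial $X^d-1$ is separable in characteristic $2$, so distinct $d$-th roots of unity have distinct residues. Hence $r=m$ or $s=m$.

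The hypotheses and (5) are invariant under $(p,q,r,s)\mapsto(q,p,s,r)$, so we may assume that $s=m$. In particular $m\ne1$. Dividing (5) by $2mq$ gives
$$(r+pq)(p^2-r)=p(pq-r)(r+1).$$
Expand, divide by $pr$, and put $t=p^2q/r$. The result is
$$1+p+r+t=m+\frac mp+\frac mr+\frac mt. \tag{6}$$

The product of the four terms on the left is $p^3q$. The product of those on the right is $pq^3$. These differ, because $p/q$ is a nontrivial element of odd order. By Lemma 6, the multiset $M=\{1,p,r,t\}$ consists of its sum $c$ and the three cube roots of some number.

Equation (6) says that $c=m\bar c$. Since $|c|=1$, we get
$$c^2=m=pq.$$
Thus $c\ne1$, as $m\neq 1$, and $c\ne p$, as $p\neq q$. So $1$ and $p$ are among the three cube roots, which must be the cube roots of $1$. Their product is $1$, and $p^3=1$. Taking the product of $M$ now gives $c=p^3q=q$. Then $q^2=pq$, contradicting $p\ne q$. ∎

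## 5. Tiles with at most five sides

**Proposition 8.** *Let $T$ be a polygon with $n\le5$ sides whose directions lie in $G$. If (1) and (2) hold for every admissible $\chi$, then $T$ is a rectangle.*

*Proof.* **Step 1: grouping the sides.** Put two sides in the same *family* if the ratio of their directions lies in $O\cup(-O)$. By (B), each family has at least two sides, so there are at most two families. The steps $v^\chi$ belonging to one family are parallel, and by (B) they sum to zero.

Suppose that each family consisted of consecutive sides. Then $T^\chi$ would be a concatenation of closed paths, each contained in a line. Its signed area would be zero, contrary to (2).

So there are exactly two families, and $n$ is $4$ or $5$. One family consists of exactly two sides. They are not adjacent, and by (B) they have the same length $a$.

Label the vertices counterclockwise as $P,Q,R,S$ if $n=4$, and as $P,Q,R,Z,S$ if $n=5$, so that these two sides are $QR$ and $SP$. Translating $T$, or rotating it by an element of $G$, preserves (1) and (2). We may therefore assume that
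$$P=0,\qquad Q=x>0,\qquad R=x+au,\qquad S=au',$$
where $u,u'\in G$. By (B), $u'\in uO$.

**Step 2: the area.** The path $T^\chi$ passes through the points
$$0,\qquad x,\qquad x+a\chi(u),\qquad a\chi(u).$$
If $n=5$, it has one more vertex, which lies on the horizontal line through the last two of these points. In both cases its signed area is $ax\operatorname{Im}\chi(u)$. So (2) reads
$$ax\,\chi(u)-ax\,\chi(u^{-1})-2\operatorname{area}(T)\,\chi(i)=0\qquad\text{for all admissible }\chi .$$

If $u$ lay in neither $iO$ nor $-iO$, the same would hold for $u^{-1}$, and Lemma 4 applied to the coset $iO$ would give $\operatorname{area}(T)=0$. Hence $u\in\pm iO$. Then $\chi(u)=\pm\chi(i)$ and $\operatorname{area}(T)=\pm ax$, with the same sign, which must be positive. Writing $b=ia$, we have shown that
$$\operatorname{area}(T)=ax,\qquad R=x+bp,\qquad S=bq\qquad\text{for some }p,q\in O. \tag{7}$$

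**Step 3: quadrilaterals.** If $n=4$, then $|RS|=|PQ|=x$ by (B). Computing the signed area along each diagonal gives
$$\operatorname{area}(T)=\tfrac12ax(\sin\angle Q+\sin\angle S)=\tfrac12ax(\sin\angle P+\sin\angle R).$$
By (7), all four sines equal $1$. So $T$ is a rectangle.

**Step 4: the sides of a pentagon.** Suppose that $n=5$. The sides $RZ$ and $ZS$ are in the family of $PQ$, so
$$R-Z=yr,\qquad Z-S=zs,$$
where $r,s\in O$ and $y,z$ are nonzero real numbers, possibly negative. Condition (B) says that
$$x=y+z .$$
Since $R,Z,S$ are not collinear, $r\ne s$. Computing $R-S$ in two ways gives
$$b(p-q)=y(r-1)+z(s-1). \tag{8}$$

If $p=q$, then $yr+zs=y+z$. Taking squared absolute values gives $\operatorname{Re}(r\bar s)=1$, so $r=s$, which is false. Hence $p\ne q$.

Put $m=pq$. Since $\bar b=-b$, the complex conjugate of (8) is
$$\frac{b(p-q)}{m}=-\frac{y(r-1)}{r}-\frac{z(s-1)}{s}.$$
Combining this with (8) yields
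$$\frac{y(r-1)(r+m)}{r}+\frac{z(s-1)(s+m)}{s}=0. \tag{9}$$
The factors $r+m$ and $s+m$ are nonzero. So $r=1$ if and only if $s=1$. As $r\ne s$, neither equals $1$.

By (9) there is a complex number $\kappa\ne0$ such that
$$y=\kappa\, r(s-1)(s+m),\qquad z=-\kappa\, s(r-1)(r+m). \tag{10}$$
Substituting in $x=y+z$ and in (8), we get
$$x=\kappa(s-r)(rs+m),\qquad b(p-q)=\kappa\, m(r-s)(r-1)(s-1). \tag{11}$$

**Step 5: the area of a pentagon.** The area of $T$ is the sum of the signed areas of the triangles $PQR$, $PRS$ and $RZS$. Therefore
$$2\operatorname{area}(T)=ax(\operatorname{Re}p+\operatorname{Re}q)+a^2\operatorname{Im}(q/p)+yz\operatorname{Im}(s/r).$$
Multiplying by $2i$ and using $b=ia$ gives
$$4i\operatorname{area}(T)=\frac{b(p+q)}{m}\Big(x(m+1)+b(p-q)\Big)+\frac{yz(s^2-r^2)}{rs}. \tag{12}$$

We simplify the two terms. The identity $(rs+m)(m+1)-m(r-1)(s-1)=(r+m)(s+m)$, together with (11), gives
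$$x(m+1)+b(p-q)=\kappa(s-r)(r+m)(s+m).$$
By (10) and (11),
$$
\begin{aligned}
\frac{yz(s^2-r^2)}{rs}&=\kappa^2(r-1)(s-1)(r-s)(r+s)(r+m)(s+m)\\
&=\frac{\kappa b}{m}(p-q)(r+s)(r+m)(s+m).
\end{aligned}
$$
Since $(p+q)(s-r)+(p-q)(r+s)=2(ps-qr)$, equation (12) becomes
$$4i\operatorname{area}(T)=\frac{2\kappa b}{m}(r+m)(s+m)(ps-qr).$$
On the other hand, by (7) and (11),
$$4i\operatorname{area}(T)=4bx=4\kappa b(s-r)(rs+m).$$
Equating these two expressions gives (5). Step 4 verified the other hypotheses of Lemma 7, so this is impossible. Hence $n\ne5$. ∎

## 6. Proofs of the main results

**Proof of Theorem 3, and hence of Theorem 1.** We first show that a convex tile has $n\le 5$ sides, by the angle count of [RRW].

At each node, consider the angles of the tiles having a vertex there. At a corner of $\Omega$ they sum to $\pi/2$. At any other node they sum to $\pi$ or $2\pi$, and by convexity there are then at least two or at least three of them, respectively. So their average is at most $2\pi/3$ at every node, and strictly less at the corners. The average of all tile angles is $(n-2)\pi/n$. Hence $(n-2)/n<2/3$, that is, $n\le5$.

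Thus the tile has at most five sides under either hypothesis. If $\frac12\notin\mathbb Z[A_1,\dots,A_N]$, then Propositions 5 and 8 show that it is a rectangle, contrary to assumption. ∎

**Proof of Corollary 2.** If $N$ is even, cut the square into $N/2$ equal strips and cut each strip along a diagonal. If $p^2\mid N$ for a prime $p$ and $N\neq p^2$, cut the square into $p^2$ equal squares. Then cut one of them into $N/p^2$ equal horizontal strips, and each of the others into $N/p^2$ equal vertical strips. Neither dissection is a grid.

Conversely, let $N$ be odd and either squarefree or the square of a prime. Consider a dissection of $[0,1]^2$ into $N$ congruent convex pieces. By Theorem 1 they are rectangles. Their sides are parallel to the axes, because this holds along the boundary and passes from each tile to any tile sharing an edge with it.

We now use a classical argument for brick packings (see de Bruijn [dB]). If $\ell$ is either side length of the tile, the function $e^{2\pi i(x+y)/\ell}$ has integral zero over every tile. Its integral over the square is therefore zero, which forces $1/\ell\in\mathbb Z$. So the tile has size $\frac1m\times\frac1n$ for integers $m,n$ with $mn=N$. By the hypothesis on $N$, either $m=n$ or $\gcd(m,n)=1$.

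We claim that all tiles are translates of one another. This is clear if $m=n$, so let $m\ne n$ be coprime. Call a horizontal or vertical line *generic* if it meets the square and contains no side of a tile. A generic line is cut by the tiles into $j$ segments of length $1/m$ and $k$ segments of length $1/n$, where $jn+km=mn$. Then $m\mid j$, so $j=0$ or $k=0$. Hence all tiles met by the line are translates of one another.

Given two tiles, take a generic horizontal line through the first and a generic vertical line through the second. These lines cross inside some tile, which is a translate of both. This proves the claim.

Every generic horizontal line is now cut at the same equally spaced abscissae, and every generic vertical line at the same equally spaced ordinates. So the dissection is a grid. ∎
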